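\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}

\title{Integral Kirwan surjectivity at singular levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the finite-stabilizer hypothesis from the integral Kirwan splitting theorem of Pomerleano and Teleman. At an arbitrary zero level, the Kirwan map is split, in cohomology and over $MU$, after inverting two sets of primes read off from the stabilizers on that level. The first consists of the primes dividing the orders of their component groups. The second comes from the monodromy of their maximal tori. At primes not dividing the order of the Weyl group, and so at all primes for a torus, our condition is also necessary. The second set cannot be dropped: surjectivity can fail modulo $2$ when every stabilizer on the zero level is a circle.
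\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, acting on a compact symplectic manifold $M$ with moment map $\mu:M\to\mathfrak g^*$. We write $Z=\mu^{-1}(0)$, and we do not assume that $0$ is a regular value. The Borel construction of a $G$-space $X$ is $X_G$, the fixed set of a subgroup $K$ is $X^K$, and the identity component of a group $H$ is $H^0$. The \emph{Kirwan map} is the restriction
\[
\kappa: H^*_G(M)\to H^*_G(Z).
\]

\subsection{Splitting at an arbitrary level.}
Kirwan \cite{Kirwan} proved that $\kappa$ is always surjective over $\QQ$. Tolman and Weitsman \cite[\S6]{TW} gave integral versions for regular levels of torus actions, under assumptions on the whole of $M$, and Harada and Landweber \cite{HL} gave a version in $K$-theory. Our starting point is the following result.

\begin{thm*}[{\cite[Theorems 1.1 and 1.3]{PT}}]
If the stabilizers on $Z$ are finite, then $\kappa$ is surjective and additively split once their orders are inverted. The splitting lifts to $MU$-module spectra.
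\end{thm*}

The proof goes through Morava $K$-theory. It returns to cohomology by using that $Z_G$ is then finite-dimensional at the remaining primes, which fails as soon as a stabilizer has positive dimension. Existing work on singular levels, such as \cite{KW, DRS, Huang}, uses coefficients of characteristic zero.

One might hope that in general it suffices to invert the primes $p$ for which some $H^*(BG_z;\ZZ)$, $z\in Z$, has $p$-torsion. This is false (Example~\ref{ex:su2}), because of monodromy. For $z\in Z$, choose a maximal torus $S_z\subset G_z$, and let $F_z$ be the component of $M^{S_z}$ through $z$. The connected group $C_G(S_z)$ preserves $F_z$, and we define the \emph{monodromy group}
\[
W_z=\{n\in N_G(S_z) : nF_z=F_z\}\,/\,C_G(S_z).
\]
It acts faithfully on $S_z$, and is a subquotient of the Weyl group $W_G$. We call $p$
\begin{itemize}
\item a \emph{component prime} if it divides $|\pi_0G_z|$ for some $z\in Z$;
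\item a \emph{monodromy prime} if, for some $z\in Z$ and some $p$-subgroup $P\subset W_z$, the fixed group $S_z^P$ is disconnected.
\end{itemize}
Since $\pi_0(S_z^P)=H^1(P;\pi_1S_z)$, the absence of monodromy primes is the \emph{flasque} condition of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Let $\ell$ be the product of all component and monodromy primes.

\begin{thm}\label{thm:main}
With no hypothesis on the level $Z$, the Kirwan map
\[
H^*_G(M;\ZZ[\ell^{-1}])\to H^*_G(Z;\ZZ[\ell^{-1}])
\]
is surjective and additively split.
\end{thm}

\begin{thm}\label{thm:spec}
The map $MU[\ell^{-1}]\wedge (Z_G)_+\to MU[\ell^{-1}]\wedge (M_G)_+$ has an $MU$-linear retraction.
\end{thm}

For finite stabilizers, $S_z$ and $W_z$ are trivial, and we recover the theorem of \cite{PT}. If $G=U(n)$ and each stabilizer on $Z$ is the unitary group of a $*$-subalgebra of $M_n(\CC)$, then $W_z$ permutes a basis of $\pi_1S_z$. In that case $\ell=1$, however singular $Z$ may be.

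\subsection{Necessity.}
Recall that $p$ is a \emph{torsion prime} of $G$ if $H^*(BG;\ZZ)$ has $p$-torsion. Torsion primes and monodromy primes divide $|W_G|$. Away from them, we determine exactly when $\kappa$ splits.

\begin{thm}\label{thm:converse}
Let $p$ be neither a torsion prime nor a monodromy prime; for instance, let $p\nmid|W_G|$. The following are equivalent:
\begin{enumerate}
\item $p\nmid|\pi_0G_z|$ for all $z\in Z$;
\item $\kappa$ is surjective with $\FF_p$ coefficients;
\item $\kappa$ is surjective and additively split with $\ZZ_{(p)}$ coefficients;
\item $MU_{(p)}\wedge (Z_G)_+\to MU_{(p)}\wedge (M_G)_+$ has an $MU$-linear retraction.
\end{enumerate}
\end{thm}

In particular, the Kirwan map of a torus action is split over $\ZZ$ if and only if all stabilizers on $Z$ are connected. As for the monodromy condition, each way of violating it at a non-torsion prime occurs in a counterexample.

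\begin{thm}\label{thm:monodromy}
Let $p$ be a prime which is not a torsion prime of $G$. Let $S\subset G$ be a torus, and $P\subset N_G(S)/C_G(S)$ a $p$-subgroup with $S^P$ disconnected. There is a smooth projective Hamiltonian $G$-manifold $M$ for which every pair $(G_z,W_z)$, $z\in Z$, is conjugate to $(S,P)$, and $\kappa$ is not split surjective over $\ZZ_{(p)}$.
\end{thm}

\subsection{Method and sources.}
From \cite{PT} we take the Atiyah--Bott argument \cite{AB} in Morava $K$-theory, and the return to cohomology at large height. That return is possible on an infinite complex if the complex is \emph{tame}, meaning that its connective Morava homology has no $v_n$-torsion for large $n$ (\S\ref{sec:tame}). We prove that $Z_G$ is tame by alternating two steps. The first (\S\ref{sec:fixed}) passes to the fixed set of an element of order $p$. It is modelled on Quillen's localization method \cite{Quillen} and on the detection theorem of Henn, Lannes and Schwartz \cite{HLS}. The second (\S\S\ref{sec:transfer}--\ref{sec:main}) passes to the fixed set of a larger torus, by a transfer of degree prime to $p$. This transfer is a symplectic counterpart of the parabolic induction used over $\QQ$ in \cite{Hennecart, BDIKP}.

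\subsection{Limitations and a counterexample.}
\begin{enumerate}
\item We have no criterion for an individual $M$ at a monodromy prime, and no converse at a torsion prime.
\item At a monodromy prime, $\kappa$ may still split. For $G=SU_2$ acting on a point, $\ell=2$.
\item Our splittings are not canonical.
\end{enumerate}

\begin{ex}\label{ex:su2}
Let $E$ be an elliptic curve and $M=(\mathbb{CP}^1\times\mathbb{CP}^1\times E)/(\ZZ/2)$. The involution swaps the first two factors, which have equal area, and translates the third. Let $G=SU_2$ act diagonally on the first two factors. Then $Z$ is a bundle over the surface $E/(\ZZ/2)$ whose fiber is the antidiagonal $G/S^1$. Every stabilizer on $Z$ is a circle, and $W_z$ inverts it.

The space $Z_G$ is a $BS^1$-bundle over the same surface. By the Leray spectral sequence, some class in $H^2_G(Z;\FF_2)$ restricts to the generator $u$ on the fiber. On the other hand, a class in $H^2_G(M;\FF_2)$ restricts to a swap-invariant class in $H^2_G(\mathbb{CP}^1\times\mathbb{CP}^1;\FF_2)$. This is a multiple of the sum of the two generators, so its restriction to $BS^1$ is a multiple of $u-u=0$. Thus $\kappa$ is not surjective modulo $2$.
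\end{ex}

\section{Review of $MU$-modules and moment maps}

\subsection{Test spectra.}
We refer to \cite[Ch.~V]{EKMM} and \cite{Ravenel} for background. Write $MU_*=\ZZ[x_1,x_2,\dots]$ with $|x_i|=2i$, and fix a prime $p$. A \emph{test spectrum} is an $MU$-module
\[
\Lambda=A\wedge MU/(p^r,x_1^k,\dots,x_k^k,x_{k+1},x_{k+2},\dots),
\]
where $A$ is a finite spectrum, $r\ge1$ and $k\ge0$. The sum of its homotopy groups is finite. Taking $k=0$ and the sphere for $A$ gives $H\ZZ/p^r$.

When $p^n-1>k$, set $v=x_{p^n-1}$ and define $\Lambda(n)$ by omitting $v$ from the list. Thus $\Lambda=\Lambda(n)/v$. For $\Lambda=H\FF_p$, the spectra $\Lambda(n)$ and $v^{-1}\Lambda(n)$ are the Morava $K$-theories $k(n)$ and $K(n)$. We work in homology, on which $MU$-cohomology acts by cap product.

\subsection{Facts about homology.}\label{sec:facts}
\begin{enumerate}
\item[(H1)] The groups $\Lambda(n)_*(X)$ are bounded below, uniformly in $n$ and in the space $X$. So, given $d$, the map $\Lambda(n)_d(X)\to\Lambda_d(X)$ is bijective for all $X$ once $n$ is large.
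\item[(H2)] Each element divided out in the definition of $\Lambda$ or $\Lambda(n)$ acts as zero on the corresponding homology. Hence the ideal $I=(p,\,x_i : i\ne p^n-1)$ acts nilpotently on $\Lambda(n)_*(X)$. Modulo $I$, the $p$-series starts with a unit multiple of $vu^{p^n}$. The Euler class of a non-trivial character of $S^1$ is therefore a power of $u$ times a unit of $\FF_p[v^{\pm1}][[u]]$.
\item[(H3)] Let $X$ be a finite $T$-CW complex, for a torus $T$, and let $K\subset T$ be a closed subgroup. The relative homology of $(X_T,X^K_T)$, in any $MU$-module, is killed by a product of Euler classes $e(\lambda)$ of characters that are non-trivial on $K$. Indeed, for each cell of type $T/H$ outside $X^K$, some such character is trivial on $H$.
\end{enumerate}

\subsection{Facts about moment maps.}
Let a compact Lie group $C$ act on a compact symplectic manifold $N$, with moment map $\mu$ and zero level $Y$. Fix an invariant compatible almost complex structure, and an invariant inner product on $\fc$.
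\begin{enumerate}
\item[(M1)] \cite{Kirwan, Lerman} The negative gradient flow of $\|\mu\|^2$ gives an equivariant deformation retraction of small sublevel sets onto $Y$. In particular, $Y$ has the homotopy type of a finite $C$-CW complex. For connected $C$, the flow divides $N$ into finitely many invariant submanifolds $\mathcal S_\beta$, ordered so that each union $N_{\le\beta}$ is open. The first stratum retracts onto $Y$. Each of the others retracts onto a space $C\times_LY_\beta$, where $L$ is the centralizer of $\beta\in\fc$. The torus generated by $\beta$ fixes $Y_\beta$, and fixes no non-zero normal vector to $\mathcal S_\beta$ along it. This makes the normal bundle complex.
\item[(M2)] \cite[\S2]{SL} Let $z\in Y$ have stabilizer $H$. As unitary representations of $H$,
\[
T_zN=(\fc/\fh)_\CC\oplus V,
\]
where $V$ is the \emph{symplectic slice}. Near the orbit of $z$, the manifold is modelled on $C\times_H((\fc/\fh)^*\times V)$, with $\mu[c,\eta,w]=\Ad^*_c(\eta+\mu_V(w))$ and $\mu_V$ the quadratic moment map of $V$.
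\item[(M3)] \cite[\S5]{SL} If $C$ and $N$ are connected and $Y\neq\emptyset$, then one orbit type stratum of $Y$, the \emph{principal} one, is open, dense and connected. Every stabilizer on $Y$ therefore contains a conjugate of the principal stabilizer.
\end{enumerate}

\section{Equivariant perfection and tameness}\label{sec:tame}

Part (a) of the next lemma is a homological form of \cite[Lemma~3.1]{PT}. Part (b) is a form of Duflot's theorem \cite{Duflot}. We prove both by the coaction argument of Broto and Henn \cite{BH}.

\begin{lem}[Atiyah--Bott lemma]\label{lem:AB}
Let $L$ be a compact Lie group, $X$ an $L$-space, and $D\subset L$ a central subgroup acting trivially on $X$. Let $V\to X$ be an equivariant complex vector bundle with $V^D=0$.
\begin{enumerate}
\item[(a)] If $D$ is a torus, then $e(V)$ acts surjectively on $v^{-1}\Lambda(n)_*(X_L)$.
\item[(b)] If $D\cong\ZZ/p$, then $e(V)$ acts surjectively on $H_*(X_L;\FF_p)$.
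\end{enumerate}
\end{lem}

\begin{proof}
It is enough to divide by $e(V)$ a class coming from a finite connected complex $X'\to X_L$. In case (a), replace $D$ by a circle which fixes no non-zero vector over $X'$. Multiplication $D\times L\to L$ induces a map $m:BD\times X'\to X_L$ extending the given one. By the projection formula, we need only show that $m^*e(V)$ acts surjectively on the homology of $BD\times X'$.

In case (a), this homology is $\bigoplus_{j\geq0} v^{-1}\Lambda(n)_*(X')\,b_j$, with $u\cap b_j=b_{j-1}$. Filter it by the powers of the ideal generated by $I$ and the reduced $MU$-cohomology of $X'$. The filtration is finite. On each layer, $m^*e(V)$ acts as a product of Euler classes of non-trivial characters, reduced modulo $I$. By (H2), this is a unit times a power of $u$, which is surjective. Case (b) is the same, since a generator of $H^2(BD;\FF_p)$ acts surjectively on $H_*(BD;\FF_p)$.
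\end{proof}

\begin{prop}\label{prop:perfect}
The map $v^{-1}\Lambda(n)_*(Z_G)\to v^{-1}\Lambda(n)_*(M_G)$ is injective.
\end{prop}

\begin{proof}
Write $h$ for $G$-equivariant $v^{-1}\Lambda(n)$-homology, and use the strata of (M1). Up to a shift of degree, the composite
\[
h(\mathcal S_\beta)\to h(M_{\le\beta})\to h(M_{\le\beta},M_{<\beta})\cong h(\mathcal S_\beta)
\]
is the cap product with the Euler class of the normal bundle. It is surjective by Lemma~\ref{lem:AB}(a). So the connecting map of the pair vanishes, and $h(M_{<\beta})\to h(M_{\le\beta})$ is injective.
\end{proof}

Fix a test spectrum $\Lambda$. We call a space $X$ \emph{tame} if $v$ acts injectively on $\Lambda(n)_*(X)$ for all large $n$. Equivalently, $\Lambda(n)_*(X)\to\Lambda_*(X)$ is surjective for all large $n$.

\begin{lem}\label{lem:tame}\
\begin{enumerate}
\item[(a)] If finitely many tame spaces $X_i$ map to $X$, and $\bigoplus_i\Lambda_d(X_i)\to\Lambda_d(X)$ is surjective for all large $d$, then $X$ is tame. In particular, finite complexes are tame.
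\item[(b)] Let $X'$ be a flag bundle over $X$, with structure group a product of unitary groups, or let $X'=BD\times X$ for a torus $D$. Then $X'$ is tame if and only if $X$ is.
\item[(c)] If $X\to X'$ is injective on $\Lambda_*$ and $X'$ is tame, then $X$ is tame.
\item[(d)] For a maximal torus $T\subset G$, the space $M_T$ is tame.
\item[(e)] If $Z_G$ is tame, then $\Lambda_*(Z_G)\to\Lambda_*(M_G)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Classes of large degree lift to $\Lambda(n)$ because they do so on the $X_i$. The others lift by (H1).

(b) In both cases, $MU\wedge X'_+$ is a non-empty sum of suspensions of $MU\wedge X_+$.

(c) If $\Lambda(n)_*(X)$ has non-zero $v$-power torsion, then by (H1) it has a torsion class which is not divisible by $v$. This class has non-zero image in $\Lambda_*(X)$, hence in $\Lambda_*(X')$. But its image in $\Lambda(n)_*(X')$ vanishes for large $n$.

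(d) Filter $M$ by sublevel sets of a generic component of $\mu$. For consecutive ones $M_-\subset M_+$, the relative Borel construction is a complex Thom space over $F\times BT$, with $F\subset M^T$. Its $\Lambda(n)$-homology has no $v$-torsion for large $n$. Suppose that the same holds for $(M_-)_T$. As in Proposition~\ref{prop:perfect}, the map $\Lambda(n)_*((M_-)_T)\to\Lambda(n)_*((M_+)_T)$ is injective after inverting $v$, so it is injective. Its target is then an extension of two modules without $v$-torsion.

(e) Given $d$, take $n$ large enough for (H1) and for tameness. The kernel in degree $d$ is then identified with the kernel on $\Lambda(n)_d$. This is $v$-power torsion by Proposition~\ref{prop:perfect}, so it vanishes.
\end{proof}

\section{Reduction to elements of order $p$}\label{sec:fixed}

\begin{prop}\label{prop:fixed}
Let $L$ be a compact Lie group, $X$ a finite $L$-CW complex, and $D\subset L$ a central torus acting trivially on $X$. If $(X^g)_{C_L(g)}$ is tame for every $g\in L\setminus D$ of order $p$, then $X_L$ is tame.
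\end{prop}

\begin{proof}
We first reduce to a torus. Embed $L$ in a unitary group, and let $U$ be the centralizer of $D$ there. It is a product of unitary groups, and contains $L$. Let $T\supset D$ be a maximal torus of $U$ and set $X'=U\times_LX$. Then $X'_T$ is a flag bundle over $X'_U=X_L$.

Let $g\in T\setminus D$ have order $p$. The space $(X'^g)_T$ is a flag bundle over
\[
(X'^g)_{C_U(g)}\simeq\coprod\nolimits_h (X^h)_{C_L(h)},
\]
where $h$ runs over the finitely many $L$-conjugacy classes of elements of $L$ conjugate to $g$ in $U$. No such $h$ lies in $D$, so $(X'^g)_T$ is tame. Now split $T=D\times T'$. Since $D$ acts trivially on $X'$, Lemma~\ref{lem:tame}(b) shows that $(X'^g)_{T'}$ is tame for each $g\in T'$ of order $p$, and that it suffices to prove $X'_{T'}$ tame. By Lemma~\ref{lem:tame}(a), this will follow from the finiteness of
\[
\mathcal C=\operatorname{coker}\Big(\bigoplus\nolimits_g\Lambda_*\big((X'^g)_{T'}\big)\to\Lambda_*(X'_{T'})\Big).
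\]

By (H2), $MU^*(BT')$ acts on these groups through $R=R_0[u_1,\dots,u_m]$, where $m=\dim T'$ and $R_0=MU_*/(p^r,x_1^k,\dots,x_k^k,x_{k+1},\dots)$ is a finite local ring. The Pontryagin dual of $\Lambda_*(X'_{T'})$ is finitely generated over $R$. Indeed, $\Lambda$ has a finite filtration by $MU$-modules with layers shifts of $H\FF_p$, and $H^*_{T'}(X';\FF_p)$ is finitely generated over $\FF_p[u_1,\dots,u_m]$. So the submodule $\mathcal C^\vee$ is finitely generated.

The geometric points of $\operatorname{Spec}R$ form the vector space $T'[p]\otimes\overline\FF_p$, where $T'[p]$ is the $p$-torsion subgroup. On it, $e(\lambda)$ is the linear form given by $\lambda|_{T'[p]}$. Write a non-zero vector as $\sum g_j\otimes c_j$, with the $g_j$ non-trivial and the $c_j$ linearly independent over $\FF_p$. If $\lambda(g_1)\ne1$, then $e(\lambda)$ does not vanish at this vector. But $\mathcal C$ is a subquotient of the homology of $(X'_{T'},(X'^{g_1})_{T'})$, so by (H3) it is killed by a product of such $e(\lambda)$. Thus $\mathcal C^\vee$ is supported at the origin, and is finite.
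\end{proof}

\section{Transfer to the fixed set of a torus}\label{sec:transfer}

Let $C$, $N$ and $Y$ be as in (M1)--(M3); neither $C$ nor $N$ need be connected. If a Lie algebra element $\eta$ acts on a unitary representation $V$, we write $V^{\eta<0}$, $V^{\eta\ge0}$, and so on, for the sums of the corresponding eigenspaces of $-i\eta$.

Fix $\xi\in\fc$, with stabilizer $L\subset C$ and adjoint orbit $\cO$. We make $\cO$ a complex manifold by identifying $T_\eta\cO=\fc/\fc_\eta$ with $\fc_\CC^{\eta<0}$. Let $N^\xi$ be the zero set of the vector field of $\xi$, and let $F$ be an $L$-invariant union of its components. Finally, fix $z\in Y$, with stabilizer $H$ and symplectic slice $V$. Set
\[
\Phi=\{\Ad_c^{-1}\xi : c\in C,\ cz\in F\}\subset\cO\cap\fh.
\]
This is a finite union of adjoint orbits of $H^0$. Each is a flag manifold $H^0_\CC/Q_\eta$, where $Q_\eta$ is the parabolic subgroup with Lie algebra $\fh_\CC^{\eta\ge0}$. The spaces $V/V^{\eta\ge0}$ form a holomorphic bundle $V^-$ on $\Phi$, generated by the sections coming from $V$. For generic $w\in V$, the zero set
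\[
\Psi=\{\eta\in\Phi : w\in V^{\eta\ge0}\}
\]
is therefore cut out transversally. We define the \emph{degree} at $z$ to be its Euler characteristic,
\[
\delta(\xi,F)=\chi(\Psi).
\]
Only finitely many pairs $(Q_\eta,V^{\eta\ge0})$ occur up to conjugacy, so one $w$ serves for all $\xi$.

\begin{prop}\label{prop:transfer}
If $p\nmid\delta(\xi,F)$, then the image of $\Lambda_*((Y\cap F)_L)\to\Lambda_*(Y_C)$ contains the homology of the component of $Y_C$ determined by $z$.
\end{prop}

\begin{proof}
\emph{A class supported on $Y\cap F$.} Discard the components of $F$ that miss $Y$. Then $\mu^\xi=\langle\mu,\xi\rangle$ vanishes on $F$. Identify an $L$-invariant tubular neighborhood of $F$ with a disk bundle in the normal bundle $\nu^+\oplus\nu^-$, split by the sign of the weights of $\xi$. The Hessian of $\mu^\xi$ is definite on $\nu^+$. So, in a thin enough tube, $Y$ meets $\nu^+$ only along $Y\cap F$. The $\nu^-$-coordinate is thus a section $\sigma$ of the pull-back of $\nu^-$, whose zero set in $Y$ is exactly $Y\cap F$.

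Let $\tau$ be the pull-back by $\sigma$ of the Thom class of $\nu^-$. On each component of the tube, let $d=\dim_\CC\cO-\operatorname{rank}\nu^-$, and put
\[
\theta=\tau\cdot c_d\big(\fc_\CC^{\xi<0}-\nu^-\big),
\]
with $c_d=0$ for $d<0$. By excision, $\theta$ is a class in $MU^*_L(Y,Y\setminus F)$, of degree $2\dim_\CC\cO$.

For $b\in\Lambda_*(Y_L)$, the class $\theta\cap b$ comes from any invariant neighborhood of $Y\cap F$ in $Y$. The inclusion of a small such neighborhood is $L$-homotopic, within $Y$, to a map into $Y\cap F$. To see this, contract the tube and follow by the retraction of (M1), which preserves $F$. Hence $\theta\cap b$ comes from $\Lambda_*((Y\cap F)_L)$.

\emph{The transfer.} The map $q:Y_L\to Y_C$ is a bundle with complex fiber $\cO$. Its Gysin maps satisfy
\[
q_*(\theta\cap q^!a)=q_!(\theta)\cap a,\qquad a\in\Lambda_*(Y_C).
\]
On the component of $z$, the class $q_!\theta\in MU^0(Y_C)$ is an integer plus a class vanishing at a point. The latter acts locally nilpotently. If the integer is prime to $p$, then $q_!\theta$ acts bijectively on the homology of this component, and the proposition follows. It remains to identify the integer with $\delta(\xi,F)$.

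\emph{The degree.} The integer is the integral of $\theta$, in ordinary cohomology, over the fiber of $q$ at $z$. This fiber is $L\backslash C$, which we identify with $\cO$ by $c\mapsto\eta=\Ad_c^{-1}\xi$. It maps to $Y_L$ by $c\mapsto cz$. Over it, $\fc_\CC^{\xi<0}$ becomes $T\cO$, and $\sigma$ vanishes exactly on $\Phi$. At $\eta\in\Phi$, translation by $c^{-1}$ identifies the fiber of $\nu^-$ with
\[
(T_zN)^{\eta<0}=(\fc/\fh)_\CC^{\eta<0}\oplus V^{\eta<0}.
\]
Up to sign, the derivative of $\sigma$ is the infinitesimal action at $z$, followed by projection to this space. That is, it is the quotient map $\fc_\CC^{\eta<0}\to(\fc/\fh)_\CC^{\eta<0}$. It is complex linear, with kernel $T_\eta\Phi$ and cokernel $V^{\eta<0}$. So $\sigma$ vanishes cleanly, its excess bundle is $V^-$, and $T\cO-\nu^-=T\Phi-V^-$ on $\Phi$. The excess intersection formula gives
\[
\int_\cO\theta=\int_\Phi e(V^-)\,c_d(T\Phi-V^-)=\int_\Psi c_d(T\Psi)=\chi(\Psi).\qedhere
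\]
\end{proof}

\section{Kirwan splitting in cohomology}\label{sec:main}

In this section $p\nmid\ell$. We look for transfers of degree prime to $p$, beginning with a lemma that will locate the monodromy group.

\begin{lem}\label{lem:tori}
In (M3), let $z_1,z_2\in Y$ have stabilizers of the least possible rank, with maximal tori $S_1,S_2$. Then some $c\in C$ conjugates $S_2$ to $S_1$ and moves $z_2$ into the component of $N^{S_1}$ containing $z_1$.
\end{lem}

\begin{proof}
The set $Y'\subset Y$ where the rank is least contains the principal stratum, so it is connected. By (M3), the maximal tori of the stabilizers on $Y'$ are all conjugate to $S_1$. Consider the pairs $(y,S')$ with $y\in Y'$ and $S'$ a maximal torus of $C_y$. They form a closed subset of $Y'\times C/N_C(S_1)$. Its projection to $Y'$ is proper and surjective with connected fibers, so it is connected. It therefore lies in one component of the manifold $C\times_{N_C(S_1)}N^{S_1}$, which is the assertion.
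\end{proof}

Now let $K=D\times\langle g\rangle\subset G$, where $D$ is a torus and $g$ has order $p$. Set
\[
C=C_G(K),\qquad N=M^K,\qquad Y=Z^K.
\]
Since $\mu(N)\subset\fc^*$, the set $Y$ is the zero level for the action of $C$ on $N$.

\begin{prop}\label{prop:degree}
Let $z$ lie in the principal stratum, for $C^0$, of the zero level in a component of $N$. There are $\xi\in\fc\setminus\fd$ and $F\subset N^\xi$ for which the degree $\delta(\xi,F)$ at $z$ is prime to $p$.
\end{prop}

\begin{proof}
Let $H=C_z$, and let $V$ be the symplectic slice of $N$ at $z$.

\emph{Case 1: $H^0$ acts trivially on $V$.} Here $\Psi=\Phi$. Since $p$ is not a component prime, $g$ lies in $G_z^0$, and so in the connected group $C_{G_z^0}(D)$. Hence $K$ is contained in a maximal torus $S$ of $G_z$. This is also a maximal torus of $H$, and we use it to define $F_z$ and $W_z$.

Let $W'\subset W_z$ be the subgroup fixing $K$ pointwise, and let $P$ be a Sylow $p$-subgroup of $W'$. Since $p$ is not a monodromy prime, $S^P$ is a torus. It contains $K$, so it is strictly larger than $D$. Choose $\xi\in\fs^P\setminus\fd$. The orbit $W'\xi$ has order prime to $p$. Let $F_0$ be the component of $N^\xi$ through $z$, and let $F=L\cdot F_0$. As $\chi(\Phi)=|\Phi\cap\fs|$, it suffices to show that
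\[
\Phi\cap\fs=W'\xi.
\]
An element of $W'$ is represented by some $n\in C$ normalizing $S$, with $nz\in F_z\subset F_0$. So $W'\xi\subset\Phi\cap\fs$.

Conversely, suppose that $cz\in F$ and $\Ad_c^{-1}\xi\in\fs$. Multiplying $c$ on the left by an element of $L$, we may assume that $cz\in F_0$. Consider the action of $L^0$ on $F_0$, whose zero level is $Y\cap F_0$. For $y$ in this level we have $\xi\in\fc_y$, so $L_y$ has the same rank as $C_y$. By the choice of $z$, this rank is at least $\dim S$. The tori $S$ and $cSc^{-1}$ both have $\xi$ in their Lie algebras, so they are maximal in $L_z$ and $L_{cz}$. Lemma~\ref{lem:tori} gives $l\in L^0$ such that $n=lc$ normalizes $S$ and $nz\in F_z$. Then $n$ represents an element of $W'$, and $\Ad_c^{-1}\xi=\Ad_n^{-1}\xi$.

\emph{Case 2: $H^0$ acts non-trivially on $V$.} Write $V=V^{H^0}\oplus V'$. By (M2), a small zero of $\mu_V$ in $V'\setminus\{0\}$ would give a point of $Y$ near $z$ with a stabilizer of smaller dimension. So there is none. By the Kempf--Ness theorem, every $H^0_\CC$-orbit in $V'$ has $0$ in its closure \cite{MFK}.

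Take $w\in V$ generic, with component $w'\neq0$ in $V'$. The Hilbert--Mumford criterion gives $\beta\in\fh$ with $w'\in V^{\beta>0}$. Since $\fd$ is central and acts trivially, we may take $\beta\perp\fd$. Choose a maximal torus $S\subset H^0$ with $\beta\in\fs$. Choose also a maximal unipotent subgroup $U\subset H^0_\CC$, normalized by $S$, whose roots are non-negative on $\beta$. Then $U$ preserves $V^{\beta>0}$. We compute in two ways the compactly supported Euler characteristic $\chi_c$ of the semialgebraic set
\[
J=\{(b,\eta)\in U\times(\fs\cap\fd^\perp) : b^{-1}w'\in V^{\eta\ge0}\},
\]
using the Fubini theorem for $\chi_c$ \cite[Ch.~4]{vdD}.

The fiber of $J$ over $b\in U$ is a closed convex polyhedral cone. It contains $\beta$ but not $-\beta$. Such a cone has $\chi_c=0$, and so $\chi_c(J)=0$.

Next, map $J$ to the semialgebraic orbit space $\fd^\perp/C$ by sending $(b,\eta)$ to the orbit of $\eta$. Let $\cO$ be the orbit of $\xi$, and take $F=N^\xi$, so that $\Phi=\cO\cap\fh$. By the Bruhat decomposition, $\Phi$ is the disjoint union of the cells $U\cdot\eta\cong U/(U\cap Q_\eta)$, for $\eta\in\cO\cap\fs$. So $(b,\eta)\mapsto b\cdot\eta$ maps the fiber of $J$ over $\cO$ onto $\Psi$, with complex affine spaces as fibers. The fiber of $J$ over $\cO$ therefore has $\chi_c=\delta(\xi,N^\xi)$. For $\xi=0$ this number is $1$. If it were divisible by $p$ for all other $\xi\in\fd^\perp$, we would get $\chi_c(J)\equiv1\pmod p$, a contradiction.
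\end{proof}

\begin{thm}\label{thm:tame}
If $p\nmid\ell$, then $Z_G$ is tame for every test spectrum $\Lambda$ at $p$. Hence $\Lambda_*(Z_G)\to\Lambda_*(M_G)$ is injective.
\end{thm}

\begin{proof}
We show that $X_K=(Z^K)_{C_G(K)}$ is tame whenever $K\subset G$ is a torus $D$, or a product $D\times\langle g\rangle$ with $g$ of order $p$. We use descending induction on $\dim K$, treating the products first in each dimension.

Let $K=D\times\langle g\rangle$. By Propositions~\ref{prop:degree} and~\ref{prop:transfer}, the homology of each component of $X_K$ comes from a space $X_{K'}$, where $K'$ is the closure of $K\cdot\exp(\mathbb R\xi)$ for some $\xi\in\fc\setminus\fd$. The group $K'$ is again of one of the two kinds, and has larger dimension. So $X_{K'}$ is tame, and $X_K$ is tame by Lemma~\ref{lem:tame}(a).

For $K=D$, apply Proposition~\ref{prop:fixed} to the action of $C_G(D)$ on $Z^D$. Its hypothesis is the case just proved.

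The trivial torus gives $Z_G$. The last statement is Lemma~\ref{lem:tame}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $\Lambda=H\ZZ/p^r$, we see that $H_d(Z_G)\to H_d(M_G)$ is injective after tensoring with $\ZZ/p^r$, for all $r$ and all $p\nmid\ell$. These groups are finitely generated. So, over $\ZZ[\ell^{-1}]$, the map is a pure embedding, and hence split injective. A map of free chain complexes over a principal ideal domain which is split injective on homology has a left homotopy inverse. Dualizing this inverse splits $\kappa$.
\end{proof}

\section{Kirwan splitting over $MU$}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $A$ be a finite spectrum and let $p\nmid\ell$. For fixed $d$ and large $k$, the test spectrum built from $A$, $r$ and $k$ has the same homology as $A\wedge MU/p^r$ in degree $d$. By Theorem~\ref{thm:tame}, an element of $(A\wedge MU)_d(Z_G)$ that dies in $M_G$ is therefore divisible by every $p^r$. The group is finitely generated, so
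\begin{equation}\label{eq:pure}
(A\wedge MU[\ell^{-1}])_*(Z_G)\to(A\wedge MU[\ell^{-1}])_*(M_G)\quad\text{is injective.}
\end{equation}

Let $E=MU[\ell^{-1}]\wedge(Z_G)_+$, and let $X$ be the cofiber of $Z_G\to M_G$, with finite skeleta $X_m$. A retraction exists if the connecting map vanishes, and this map is a class $\partial\in\widetilde E^1(X)$. Its restriction to $X_m$ is an element of the kernel of \eqref{eq:pure}, with $A$ the Spanier--Whitehead dual of $X_m$. So it vanishes. By the Milnor sequence, it remains to check that the tower $\widetilde E^0(X_m)$ satisfies the Mittag-Leffler condition.

Every class in $\widetilde H^i(X;\QQ)$ has a non-zero multiple that lifts to $\widetilde{MU}{}^i(X)$. This is the observation of \cite[\S2.3]{PT}, which we recall. Suspending if necessary, we may take $i$ even. By the completion theorem \cite{AS}, the class is then a rational multiple of a component of the Chern character of an element of $K_G(M,Z)$. It is thus pulled back from $BU$, whose integral classes lift to $MU$.

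The products of these lifts with elements of $\pi_iE$ lie in $\widetilde E^0(X)$. Rationally, they span the image of $\widetilde E^0(X_{m+1})$ in $\widetilde E^0(X_m)$, which is $\bigoplus_{i\le m}\widetilde H^i(X;\QQ)\otimes\pi_iE$. As $\widetilde E^0(X_m)$ is finitely generated over $\ZZ[\ell^{-1}]$, the image of $\widetilde E^0(X)$ has finite index in that of $\widetilde E^0(X_{m+1})$. The images of the groups $\widetilde E^0(X_{m'})$, $m'>m$, lie between these two, so they stabilize.
\end{proof}

\section{Necessity of the component primes}

In the last two sections, $p$ is not a torsion prime of $G$. For a maximal torus $T$, the map $H^*(BT;\ZZ_{(p)})\to H^*(G/T;\ZZ_{(p)})$ is then surjective \cite{Borel}. So the Leray--Hirsch theorem applies to $X_T\to X_G$, naturally in the $G$-space $X$.

We need a small part of Poincar\'e duality for orbifolds in Morava $K$-theory; see \cite{Cheng} for the full statement.

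\begin{lem}\label{lem:orbit}
Let a torus $T$ act with finite stabilizers on a closed, equivariantly stably complex manifold $X$, and let $X_0$ be an orbit. Then the Gysin map $K(n)_*(X_T)\to K(n)_*((X_0)_T)$ is non-zero.
\end{lem}

\begin{proof}
By (H2), Euler classes of characters are nilpotent on the classifying space of a finite subgroup of $T$. So they are nilpotent in $K(n)^*(X_T)$. Consider the closed stably complex manifolds
\[
\widehat X=X\times_T(S^{2m+1})^{\dim T},\qquad \widehat X_0=X_0\times_T(S^{2m+1})^{\dim T}.
\]
Up to homotopy, $\pi:\widehat X\to X_T$ is a fiber product of sphere bundles, whose Euler classes vanish for large $m$. There are then classes $y_j\in K(n)^*(\widehat X)$ restricting to a basis on each fiber. The fundamental class $[\widehat X_0]$ is non-zero, so by Leray--Hirsch some $\pi_*(y_j\cap[\widehat X_0])$ is non-zero in $K(n)_*((X_0)_T)$. This is the Gysin image of $\pi_*(y_j\cap[\widehat X])$.
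\end{proof}

\begin{prop}\label{prop:necessary}
If $\kappa$ is surjective modulo $p$, and $z\in Z$, then every $g\in G_z$ of order $p$ lies in $G_z^0$.
\end{prop}

\begin{proof}
Suppose that $g\notin G_z^0$. Let $S$ be a maximal torus of $C_{G_z}(g)$. The group $K=S\times\langle g\rangle$ has a dense cyclic subgroup, so it lies in a maximal torus $T$ of $G$. Choose a character of $T$ which is trivial on $S$ but not on $g$, and call its Euler class $e$. We take $\Lambda=H\FF_p$, and $n$ large.

\emph{Step 1: $e$ acts surjectively on $K(n)_*(Z^g_T)$.} By Leray--Hirsch, $H_*(Z_T;\FF_p)\to H_*(M_T;\FF_p)$ is injective. So $Z_T$ is tame, by Lemma~\ref{lem:tame}(c) and (d). Let $s$ be the product of Euler classes given by (H3) for the pair $(Z,Z^g)$. The kernel of $v$ on $k(n)_*(Z^g_T)$ dies in $k(n)_*(Z_T)$, so it is killed by $s$. It is also a quotient of $H_*(Z^g_T;\FF_p)$, on which $s$ acts surjectively by Lemma~\ref{lem:AB}(b). Hence it vanishes, and
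\[
k(n)_*(Z^g_T)/v=H_*(Z^g_T;\FF_p).
\]
By Lemma~\ref{lem:AB}(b) again, $e$ acts surjectively on this quotient. By induction on the degree, it acts surjectively on $k(n)_*(Z^g_T)$, and so on $K(n)_*(Z^g_T)$.

\emph{Step 2: $e$ acts surjectively on $K(n)_*(Z^K_{T/S})$.} Let $t$ be the product given by (H3) for the subgroup $S$ and the pair $(Z^g,Z^K)$. It kills the kernel and the cokernel of $i_*:K(n)_*(Z^K_T)\to K(n)_*(Z^g_T)$. Given $a$, write $i_*a=eb$ and $tb=i_*b'$. Then $t(ta-eb')=0$, so $t^2a$ is a multiple of $e$. By Lemma~\ref{lem:AB}(a), $t$ acts surjectively on $K(n)_*(Z^K_T)$. Hence so does $e$. Finally, $K(n)_*(Z^K_{T/S})$ is a quotient of this group.

\emph{Step 3: a contradiction.} Let $F$ be the component of $M^K$ through $z$. The group $L=C_G(K)^0/S$, with maximal torus $T'=T/S$, acts on $F$ with moment map $\mu|_F$. By the choice of $S$, the stabilizer $L_z$ is finite. For small $\epsilon$, the set $F_\epsilon=\{x\in F:\|\mu(x)\|<\epsilon\}$ retracts onto $Z\cap F$. So, by Step 2, $e$ acts surjectively on $K(n)_*((F_\epsilon)_{T'})$.

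In the model $L\times_{L_z}(\fl^*\times V)$ of (M2), consider
\[
\Delta=\{[c,\eta,0] : c\in T',\ \|\eta\|<\epsilon\}.
\]
This is a closed $T'$-invariant submanifold of $F_\epsilon$. Its normal bundle, with fiber $\fl/\ft'\oplus V$, is complex. We get a Gysin map
\[
K(n)_*((F_\epsilon)_{T'})\to K(n)_*(\Delta_{T'})=K(n)_*(BT'_z),
\]
which commutes with $e$. Since $e$ is surjective on the source and nilpotent on the target, the map is zero.

By Sard's theorem and equivariance, $\mu|_F$ has a regular value $\eta\in\ft'^*$ with $\|\eta\|<\epsilon$. Its preimage $X\subset F_\epsilon$ is a closed $T'$-manifold with finite stabilizers. It is equivariantly stably complex, since its normal bundle is $\fl^*$. It meets $\Delta$ transversally, in the single orbit through $[1,\eta,0]$. So our Gysin map restricts on $X$ to that of Lemma~\ref{lem:orbit}, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
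Theorem~\ref{thm:spec} shows that (1) implies (4). Base change from $MU$ to $H\ZZ$ shows that (4) implies (3), and the universal coefficient theorem shows that (3) implies (2).

Suppose that (1) fails at $z$. Take a component of $G_z$ of order $p$ in $\pi_0G_z$. It contains an element $h$ which normalizes $S_z$ and preserves a Weyl chamber of $G_z^0$. Then $h^p\in S_z$. So $h$ generates a $p$-subgroup $P\subset W_z$, and $h^p\in S_z^P$. Since $p$ is not a monodromy prime, $S_z^P$ is a torus, and contains an element $s$ with $s^p=h^{-p}$. Now $sh$ has order $p$ and lies outside $G_z^0$. By Proposition~\ref{prop:necessary}, (2) fails.
\end{proof}

\section{Necessity of the monodromy condition}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
\emph{The manifold.} A compact Lie group has a finite subgroup meeting every component. So there is a finite group $\Gamma\subset N_G(S)/S$ mapping onto $P$. Let $\widetilde S\subset N_G(S)$ be its preimage, and let $\widetilde\Sigma\to\Sigma$ be an unramified $\Gamma$-covering of compact connected Riemann surfaces.

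The group $G_\CC\times\Gamma$ acts on the affine variety $X=G_\CC/S_\CC$. Embed $X$ as a closed subvariety of a representation, take the projective closure, and resolve its singularities equivariantly by blowing up in the boundary. The result $\overline X$ carries an invariant effective ample divisor whose support is $\overline X\setminus X$. We use it to polarize $\overline X$. Invariant functions on $X$ are constant, so the semistable locus for $G_\CC$ is exactly $X$. By Kempf--Ness, the zero level of the moment map is a single orbit, isomorphic to $G/S$ as a $G\times\Gamma$-space. Set
\[
M=(\overline X\times\widetilde\Sigma)/\Gamma,\qquad\text{so that}\qquad Z=(G/S\times\widetilde\Sigma)/\Gamma.
\]
All stabilizers on $Z$ are conjugate to $S$. The components of $X^S$ are indexed by $N_G(S)/C_G(S)$, and $\Gamma$ permutes them through right multiplication by $P$. So the monodromy group is $P$.

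\emph{A homology class of $Z_G$.} The space $Z_G=\widetilde\Sigma_{\widetilde S}$ is a $BS$-bundle over $\Sigma$ with monodromy $P$. It has a section, because $BS$ is simply connected and $\dim\Sigma=2$. The section identifies $Z_G$ with the fiberwise Eilenberg--MacLane space of the local system $\Pi=\pi_1S$. Let $\iota\in H^2(Z_G;\Pi)$ be the tautological class.

The group $\pi_0(S^P)$ is a non-trivial $p$-group, so there is an element $g\in S^P$ of order $p$ outside the identity component. It is central in $\widetilde S$ and acts trivially on $\widetilde\Sigma$, so $B\langle g\rangle$ acts on $Z_G$. Acting on the section gives a map
\[
f:S^1\times\Sigma\to B\langle g\rangle\times\Sigma\to Z_G.
\]
It classifies the flat twisted $S$-bundle with holonomy $g$ around $S^1$. Hence $f^*\iota=\pm[S^1]\times\partial g$, where $\partial:S^P\to H^1(\Sigma;\Pi)$ is the connecting map of the sequence of local systems $\Pi\to\fs\to S$. The kernel of $\partial$ is $(S^P)^0$. So $\partial g$ has order $p$, and is non-zero modulo some $p^r$. By Poincar\'e duality, it pairs non-trivially with a class $y\in H^1(\Sigma;\operatorname{Hom}(\Pi,\ZZ/p^r))$. Thus $\iota\cup y\in H^3(Z_G;\ZZ/p^r)$ is non-zero on $a=f_*[S^1\times\Sigma]$.

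\emph{The class dies in $M_G$.} Take $\Lambda=H\ZZ/p^r$. The map $M_T\to M_G$ is surjective on $\Lambda_*$, so $M_G$ is tame, by Lemma~\ref{lem:tame}(a) and (d). The map $B\langle g\rangle\times\Sigma\to BS^1\times\Sigma$ is the circle bundle of the character of weight $p$. By Lemma~\ref{lem:AB}(a) and the Gysin sequence, it is injective on $v^{-1}\Lambda(n)_*$. The bordism class of $S^1\times\Sigma$ dies in $BS^1\times\Sigma$, so it is $v$-power torsion in $\Lambda(n)_3(B\langle g\rangle\times\Sigma)$. For large $n$, its image in $\Lambda(n)_3(M_G)$ therefore vanishes, and so does the image of $a$ in $H_3(M_G;\ZZ/p^r)$.

It follows that $\iota\cup y$ is not in the image of $\kappa$. A splitting over $\ZZ_{(p)}$ would make $\kappa$ surjective modulo $p^r$, so there is none.
\end{proof}

\end{document}
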